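\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\define}{\textbf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\av}{av}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Concentration of energy]{Concentration of energy and failure of energy balance in two-dimensional ideal flow with almost Lipschitz force}
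\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In two dimensions, a vanishing viscosity limit from smooth data satisfies energy balance if the external forces have one derivative uniformly bounded in $L^2$. We show that no smaller number of derivatives is enough. We construct a smooth solution of the forced Euler equations on the torus which starts from rest and, in finite time, concentrates all but an arbitrarily small fraction of its kinetic energy at one point. The force belongs to $L^1_tC^\alpha_x\cap L^2_tH^\alpha_x$ for every $\alpha<1$, and the vorticity stays bounded in $L^1$. The solution continues as a vanishing viscosity limit, with forces converging in the same spaces, and the concentrated energy is missing from this limit. The viscous dissipation nevertheless tends to zero faster than $\nu^\alpha$ for every $\alpha<1$.
\end{abstract}

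\maketitle

\section{Introduction}

This article is about the loss of kinetic energy by two-dimensional ideal flows which are limits of viscous flows. Such weak solutions of the Euler equations are called physically realizable. We ask whether they can violate the balance between kinetic energy and the work of the external force, a phenomenon known as \emph{inviscid dissipation}, and how regular the data can be when they do.

For general weak solutions, the threshold for energy balance is Onsager's H\"older exponent $1/3$, see \cite{CET,Isett}, and \cite{GR} for two dimensions. There are also non-conservative planar solutions with vorticity in $L^p$ for some $p>1$ \cite{BCK}. These examples are built by convex integration, which does not provide a viscous approximation.

Physically realizable solutions are more rigid. Cheskidov, Lopes Filho, Nussenzveig Lopes and Shvydkoy \cite{CLNS} showed that they conserve energy if the initial vorticities are controlled in $L^p$, $p>1$. Lanthaler, Mishra and Par\'es-Pulido \cite{LMPP} found that conservation is equivalent to strong convergence of the viscous velocities. Forces were included in \cite{LN}, and then by Jin, Lanthaler, Lopes Filho and Nussenzveig Lopes \cite{JLLN}, whose work is our starting point. They prove the equivalence for forces converging strongly in $L^2_tL^2_x$. They deduce energy balance from bounds on the curl of the data and of the force in $L^p$, or in larger rearrangement-invariant spaces. Viscous dissipation has also been shown to vanish for vortex sheets of one sign \cite{DP1,ELN}; see \cite{DP2,BLN} for local results.

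These sufficient conditions for energy balance ask for a full derivative of the data. It was left open whether less would do, and indeed whether balance can fail at all when the data and forces converge strongly; compare the introduction of \cite{BLN}. The examples of Bru\`e and De Lellis \cite{BD} and of Cheskidov \cite{Ch} are three-dimensional. We know of no published two-dimensional example.

We show that the full derivative is necessary. A force with $\alpha$ derivatives, for every $\alpha<1$, can drive a fluid from rest to a state in which almost all of its energy sits at one point. Thus the energy measure \cite{LS} has an atom at the first singular time, and a concentration like the phantom vortices of DiPerna and Majda \cite{DM} is created by the dynamics. The resulting physically realizable solution loses this energy, although viscosity dissipates none of it in the limit. This gives a two-dimensional counterexample for the question raised in \cite[Section 3.3]{JLLN}, whether absence of anomalous dissipation excludes inviscid dissipation.

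The proof has three ingredients. The first is a path of steady circular flows, with constant energy and angular momentum, which shrinks to a point. A force pushing the fluid directly along this path would be far too large. The second is a wave which takes one small step along the path. It starts as a tightly wound spiral, is unwound and amplified by the shear, and is then wound up again. Its quadratic effect on the mean flow cancels over this cycle, but its cubic effect is an energy flux which we can prescribe. The force then only has to create and remove wound-up waves. This is still too expensive, because shear produces small scales only linearly in time. The third ingredient removes this obstacle. A wound-up wave is nearly a shear flow, so it can itself be created and removed by finer waves of the same kind. Each generation multiplies the frequency by a large factor, and only the last generation is paid for by the force.

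We briefly indicate the origin of some of these ideas. Transient amplification by shear is due to Orr \cite{Orr}. Shnirelman \cite{Sh} studied the steering of steady flows into others of equal energy and momentum by forces which are small in an $L^2$ sense. Replacing a force by the stress of oscillations is the principle of convex integration \cite{DS}. Singularities made of infinitely many amplified layers, with errors absorbed in a H\"older force, were constructed in three dimensions by C\'ordoba and Mart\'inez-Zoroa \cite{CM}. A collapsing vortex sustained by amplified pulses appears in OpenAI's forced Navier--Stokes blow-up, for which we refer to \cite{LR}. Our setting has no vortex stretching, and its role is taken by the cubic flux and the recursion.

\emph{Overview:} Section \ref{sec:setting} contains the definitions and our main results, Theorems \ref{thm:conc} and \ref{thm:visc}. The concentrating solution is constructed in Section \ref{sec:proof}, whose central step is subsection \ref{sec:resolve}. Section \ref{sec:visc} treats the vanishing viscosity limit. It also gives an example showing that one assertion of \cite[Theorem 2.8]{JLLN} needs a qualification. The asymptotic expansion for a single wave is carried out in Appendix \ref{app}.

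\section{Problem setting}\label{sec:setting}

On the torus $\T^2=(\R/2\pi\mathbb Z)^2$, and for $0\le t\le2$, we consider the Euler equations
\begin{equation}\label{eq:euler}
\partial_tu+u\cdot\nabla u+\nabla p=f,\qquad \dv u=0,\qquad u(0)=0,
\end{equation}
and the Navier--Stokes equations
\begin{equation}\label{eq:ns}
\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad \dv u^\nu=0,\qquad u^\nu(0)=0.
\end{equation}
Forces are divergence-free, and we write $\omega=\curl u$, $\omega^\nu=\curl u^\nu$. We use the terminology of \cite{JLLN}, specialized to a fluid initially at rest.

\begin{definition}
Let $f\in L^1_tL^2_x$. A divergence-free field $u\in L^\infty_tL^2_x$ is a \define{weak solution} of \eqref{eq:euler} if
\[
\int_0^2\!\int_{\T^2}\big(u\cdot\partial_t\phi+u\otimes u:\nabla\phi+f\cdot\phi\big)\,dx\,dt=0
\]
for all divergence-free $\phi\in C_c^\infty(\T^2\times[0,2))$. It is \define{energy balanced} if, for almost every $t$,
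\begin{equation}\label{eq:bal}
\frac12\|u(t)\|_{L^2}^2=\int_0^t\langle f,u\rangle_{L^2}\,ds.
\end{equation}
\end{definition}

\begin{definition}
A weak solution $u$ is \define{physically realizable} if it is the weak-$*$ limit in $L^\infty_tL^2_x$, as $\nu\to0$, of solutions of \eqref{eq:ns} with $f^\nu\rightharpoonup f$ in $L^1_tL^2_x$. The family $u^\nu$ has \define{no anomalous dissipation} if $\nu\int_0^2\|\omega^\nu\|_{L^2}^2\,dt\to0$.
\end{definition}

For $0<\alpha<1$ we measure forces in the space
\[
X^\alpha=L^1_tC^\alpha_x\cap L^2_tH^\alpha_x .
\]
Our first result concerns smooth solutions of the Euler equations.

\begin{theorem}\label{thm:conc}
Let $0<\epsilon\le1/2$. There are $u,f\in C^\infty(\T^2\times[0,1))$ solving \eqref{eq:euler}, and a steady weak solution $u_*\in L^2(\T^2)$ of the unforced equations, such that:
\begin{enumerate}
\item $f\in X^\alpha$ on the time interval $(0,1)$, for every $\alpha<1$;
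\item $u(t)=u_*$ outside a disc about the origin whose radius tends to zero as $t\to1$;
\item $\|u(t)\|_{L^2}\to1$ as $t\to1$, whereas $\|u_*\|_{L^2}\le\epsilon$;
\item $\sup_{t<1}\|\omega(t)\|_{L^1}<\infty$.
\end{enumerate}
In particular, $|u(t)|^2dx$ converges to the sum of $|u_*|^2dx$ and an atom of mass at least $1-\epsilon^2$.
\end{theorem}

The second result says that the concentrated energy is lost in the vanishing viscosity limit.

\begin{theorem}\label{thm:visc}
Extend the solution of Theorem \ref{thm:conc} by $u=u_*$, $f=0$ for $1\le t\le2$. There are times $t_\nu<1$, with $t_\nu\to1$ as $\nu\to0$, such that the forces $f^\nu=\one_{[0,t_\nu]}f$ are smooth and the following holds.
\begin{enumerate}
\item We have $f^\nu\to f$ in $X^\alpha$ for every $\alpha<1$. The solutions $u^\nu$ of \eqref{eq:ns} converge weakly-$*$ to $u$, which is a physically realizable weak solution.
\item The solution $u$ is not energy balanced. For every $t\in[1,2]$, the right-hand side of \eqref{eq:bal} equals $1/2$ and the left-hand side is at most $\epsilon^2/2$.
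\item There is no anomalous dissipation: $\nu\int_0^2\|\omega^\nu\|_{L^2}^2\,dt\le C_\alpha\nu^\alpha$ for every $\alpha<1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range $\alpha<1$ is optimal in both theorems, and for both factors of $X^\alpha$. A bound on the forces in $L^1_tW^{1,\infty}_x$, or in $L^2_tH^1_x$, gives a bound on the vorticity in $L^\infty_tL^2_x$. This excludes concentration and implies energy balance; see \cite[Section 4]{JLLN} for more general statements.
\end{remark}

\begin{remark}
The force $f^\nu$ depends on $\nu$ only through the time at which it is switched off. For $f^\nu=f$ we prove a weaker statement, Proposition \ref{prop:fixed}.
\end{remark}

\section{Proof of Theorem \ref{thm:conc}}\label{sec:proof}

The solution consists of stages, the $n$-th of which shrinks a vortex from radius $e^{-n}$ to radius $e^{-n-1}$. The vortices are defined in subsection \ref{sec:circ}. A stage is first approximated by a flow which jumps between steady states. Subsections \ref{sec:sheared}--\ref{sec:resolve} show how to trade one jump for two jumps of higher frequency. We iterate this in subsection \ref{sec:stage} and conclude in subsection \ref{sec:end}.

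\subsection{A path of circular flows}\label{sec:circ}

Let $y=\log|x|$. An angular velocity $\Omega(y)$, supported in $y\le-1$, defines the circular flow $u[\Omega]=\Omega\,x^\perp$ on $\T^2$. We set
\[
\|\Omega\|^2=2\pi\int_\R\Omega^2e^{4y}\,dy=\|u[\Omega]\|_{L^2}^2,\qquad m(\Omega)=\int_\R\Omega\,e^{4y}\,dy .
\]
If $\|\Omega\|<\infty$, then $u[\Omega]$ is a steady weak solution. Indeed, for a divergence-free $\phi$, the function $e_\theta\otimes e_\theta:\nabla\phi=(\partial_\theta\phi_\theta+\phi_r)/r$ has zero mean on every circle about the origin.

\begin{lemma}\label{lem:path}
Write $\tau^*=\tau-2\log\tau$. There are a profile $\Theta$ with $\|\Theta\|\le\epsilon$, and smooth profiles $\Omega_\tau$ defined for large $\tau$, such that:
\begin{enumerate}
\item[(i)] $\|\Omega_\tau\|=1$, $m(\Omega_\tau)=m(\Theta)$ and $\|\curl u[\Omega_\tau]\|_{L^1}\le C$;
\item[(ii)] $\Omega_\tau=\Theta$ for $y\ge-\tau^*$;
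\item[(iii)] $|\partial_\tau^i\partial_y^j\Omega_\tau|\le C_je^{2\tau}(1+|y+\tau|)$ for $i=0,1$ and $j\ge0$;
\item[(iv)] for each $L\ge0$ there is $c_L>0$ such that $-\partial_y\Omega_\tau\ge c_L\tau^{-6}e^{2\tau}$ for $y\le L-\tau^*$, once $\tau$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth non-increasing $h$ with $\|h\|=1$, which vanishes on $[0,\infty)$ and has constant negative slope on $(-\infty,-1]$. Let $h_s(y)=e^{2s}h(y+s)$. Then $\|h_s\|=1$ and $m(h_s)=e^{-2s}m(h)$, while $\|\partial_sh_s\|$ and $\|\curl u[h_s]\|_{L^1}$ are finite and independent of $s$. Put
\begin{gather*}
\Theta=\epsilon\int_1^\infty h_s\,\frac{ds}{s^2},\qquad \ell_\tau=h_\tau-\tau^{-4}h_{\tau^*},\\
\Xi_\tau=\epsilon\int_1^\tau h_s\,\frac{ds}{s^2}+\epsilon\,h_\tau\int_\tau^\infty e^{2(\tau-s)}\,\frac{ds}{s^2}.
\end{gather*}
We have $m(\ell_\tau)=0$, $m(\Xi_\tau)=m(\Theta)$, $\|\ell_\tau\|\to1$ and $\|\Xi_\tau\|\le\epsilon$. Define $\Omega_\tau=\Xi_\tau+A(\tau)\ell_\tau$, where $A$ is the positive root of the quadratic equation $\|\Xi_\tau+A\ell_\tau\|^2=1$. The discriminant is bounded below, so $A$ and $A'$ are bounded. This gives (i)--(iii).

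All terms of $\Omega_\tau$ are non-increasing in $y$, except $-A\tau^{-4}h_{\tau^*}$, whose slope is at most $C\tau^{-4}e^{2\tau^*}$. For $y\le L-\tau^*$, the values $s\in[\tau^*-L-2,\tau^*-L-1]$ in $\Xi_\tau$ contribute at least $2c_L\tau^{-2}e^{2\tau^*}$ to $-\partial_y\Omega_\tau$. Since $e^{2\tau^*}=\tau^{-4}e^{2\tau}$, we obtain (iv).
\end{proof}

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. We set
\[
u_*=u[\Theta],\qquad v_n=u[\zeta(y+n^2)\,\Omega_n].
\]
The fields $v_n$ are smooth and steady, and $\|v_n\|_{L^2}\to1$. Most of this section is devoted to the following statement.

\begin{proposition}\label{prop:stage}
Let $0<\alpha<1$. For all sufficiently large $n$ there is a smooth solution $(u,f)$ of the forced Euler equations, on a time interval of length at most $n^{-2}$, with these properties. It equals $v_n$ near the initial time and $v_{n+1}$ near the final time. It equals $u_*$ for $|x|\ge e^{-n/2}$. Moreover,
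\[
\|f\|_{X^\alpha}\le n^{-2},\qquad \sup_t\|\omega(t)\|_{L^1}\le C_0,
\]
where $C_0$ does not depend on $n$ or $\alpha$.
\end{proposition}

\subsection{Sheared flows}\label{sec:sheared}

In stage $n$ we use $e^{-n}$ as the unit of length and $e^{-2n}$ as the unit of time. Let $\theta$ be the polar angle, let $y=\log|x|$ in the new units, and write the stream function as $e^{2y}\Psi(t,\theta,y)$. We call $\Psi$ a \emph{flow}. Its material derivative and vorticity are
\begin{equation}\label{eq:polar}
\begin{gathered}
D_t=\partial_t+U\partial_\theta+V\partial_y,\qquad U=(\partial_y+2)\Psi,\qquad V=-\Psi_\theta,\\
\omega=\Psi_{\theta\theta}+(\partial_y+2)^2\Psi=U_y+2U-V_\theta .
\end{gathered}
\end{equation}
The \emph{residual} $\cR=D_t\omega$ is the curl of the force needed to sustain the flow. A circular flow has $V=0$, and we specify it by $U$. The rescaled profiles are
\[
\Omega^n_\tau(y)=e^{-2n}\Omega_\tau(y-n),\qquad n\le\tau\le n+1,
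\]
and they all agree for $y\ge2\log n$.

Let $M$ and $N\ge M+5$ be integers, to be chosen in terms of $\alpha$, and set
\[
P=9^{M+1},\qquad B=\big\lfloor e^{2n/(N+P+1)}\big\rfloor .
\]
\emph{We write $A\lesssim A'$ if $A\le Cn^CA'$ with $C$ independent of $n$.} Thus a quantity which is $\lesssim B^{-1}$ tends to zero, and we always take $n$ large. The parameters $\Lambda,T,\mu^{-1}$ below are fixed non-negative integer powers of $B$, with
\[
B^2\le T\le B^N,\qquad \mu\le B^{-1}.
\]
We put $\hat T=T/B$, $\jt=1+|t|$ and $\kappa=\jt/T$. Note that $\mu^N\le T^{-1}$ and $T\le\hat T^2$.

The natural derivatives for a spiral of radial frequency $\Lambda$ and angular frequency $\Lambda/T$ are
\[
\dd=\Lambda^{-1}\partial_y,\qquad \dd'=T\Lambda^{-1}\partial_\theta,\qquad \dd_j=\dd+j\Lambda^{-1}.
\]
For a function $g$, possibly depending on an additional angle $z$, and a weight $\rho=\rho(t)$, we write
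\[
g=\cO(\rho)\quad\text{if}\quad |\dd^i(\dd')^j\partial_z^lg|\lesssim\rho\quad\text{for all }i,j,l\ge0 .
\]
The constants may depend on $i,j,l$.

All estimates are made on the strip $d-2n^2\le y\le2\log n+M+1$. All perturbations of the circular flows, and all functions used to describe them, vanish for $y\ge2\log n+d$. Initially $d=0$. Each generation of waves increases $d$ by one, because it involves a cutoff of unit width and trajectories along which $y$ varies by $\lesssim T^{-1}$. There will be $M$ generations, and we suppress $d$ from the notation.

\begin{definition}
A flow is \define{$(\Lambda,T)$-sheared} on a time interval if
\begin{gather}
U,\,U_y=\cO(1),\qquad U_\theta,\,V_y=\cO(T^{-1}),\qquad V,\,V_\theta=\cO(T^{-2}),\label{eq:sh1}\\
|U_y|\gtrsim1,\qquad D_tU_y=\cO(T^{-1}).\label{eq:sh2}
\end{gather}
\end{definition}

By Lemma \ref{lem:path}, each steady flow $\Omega^n_\tau$ is $(1,T)$-sheared. The \emph{labels} $(a,b)$ of a flow are defined by $D_ta=D_tb=0$, with $(a,b)=(\theta,y)$ at $t=0$. On functions of the labels, $\dd$ and $\dd'$ stand for $\Lambda^{-1}\partial_b$ and $T\Lambda^{-1}\partial_a$.

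\begin{lemma}\label{lem:labels}
Let $\Psi$ be piecewise smooth in time and satisfy \eqref{eq:sh1} for $|t|\le\hat T$.
\begin{enumerate}
\item[(a)] The functions $a_\theta-1$, $b_y-1$, $T^{-1}a_y$ and $Tb_\theta$ are $\cO(\kappa)$, and their material derivatives are $\cO(T^{-1})$. The symbol $\cO$ has the same meaning in the variables $(\theta,y)$ and $(a,b)$. If $g=\cO(\rho)$, then
\[
\dd\big(g(a,b)\big)=(\dd g)(a,b)+\cO(\kappa\rho),\qquad [D_t,\dd]g,\ [D_t,\dd']g=\cO(\rho/T).
\]
\item[(b)] Let $\Lambda\ge T$ and $K=\cO(B^{-1})$. Then $\bar\Psi=\Psi+\Lambda^{-2}K$ satisfies \eqref{eq:sh1}, and its material derivative is
\begin{equation}\label{eq:Dbar}
\bar D_t=D_t+T^{-1}\big((\dd_2K)\,\dd'-(\dd'K)\,\dd\big).
\end{equation}
The values of a function $g=\cO(\rho)$ at the labels of $\Psi$ and of $\bar\Psi$ differ by $\cO(\kappa\rho)$. On any time interval where $\Psi$ is sheared and $D_tK=\cO(T^{-1})$, the flow $\bar\Psi$ is sheared as well.
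\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $(\Lambda\theta/T,\Lambda y)$ the partial derivatives are $\dd'$ and $\dd$. The velocity gradient has entries $U_\theta$, $U_y/T$, $TV_\theta$, $V_y$, all of which are $\cO(T^{-1})$. Its time integral is $\lesssim B^{-1}$. Gronwall's inequality, applied successively to the derivatives of the flow map, shows that the Jacobian matrices of this map and of its inverse are $I+\cO(\kappa)$, with material derivatives $\cO(T^{-1})$. Part (a) follows by the chain rule.

In (b), the increments of $U$ and $V$ are $\Lambda^{-1}\dd_2K$ and $-(\Lambda T)^{-1}\dd'K$. This gives \eqref{eq:sh1} and \eqref{eq:Dbar}. Freezing the time variable in $g$, we get $\bar D_t(g(a,b))=\cO(\rho/T)$, and we integrate this along the trajectories of $\bar\Psi$. Finally $\bar U_y=U_y+\dd\dd_2K$, so \eqref{eq:sh2} follows from \eqref{eq:Dbar} and the commutator bounds.
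\end{proof}

We now describe the jumps which a wave will be able to produce. Square brackets denote the jump at $t=0$.

\begin{definition}\label{def:jump}
Let $\Psi$ be smooth and $(\Lambda,T)$-sheared on each of $[-2\hat T,0]$ and $[0,2\hat T]$, and let $S_*=U_y(0^-)$. We say that $\Psi$ has an \define{admissible jump of type $(\Lambda,T,\mu)$} at $t=0$ if there are functions $F,H,J=\cO(1)$ of $(\theta,y)$ with
\begin{equation}\label{eq:adm}
S_*H-\tfrac12\mu^9(\dd_4H)^2=\dd_4F+\cO(T^{-1}),
\end{equation}
and one of the following holds:
\begin{enumerate}
\item[(C)] $\Lambda=1$, the flow is steady and circular on each side, $F$ and $H$ do not depend on $\theta$, $J=H$, and $[U]=\mu^9\dd_4J$;
\item[(W)] $\Lambda\ge T$, $\dd(J-H)=\cO(T^{-1})$, and $[\Psi]=\mu^9\Lambda^{-2}J$.
\end{enumerate}
Jumps at other times are defined by translation.
\end{definition}

Condition \eqref{eq:adm} expresses local conservation of energy, with flux $F$. Case (C) is a step along the path of circular flows. Case (W) will be the creation or removal of a wave.

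\subsection{A wave with prescribed energy flux}\label{sec:model}

Consider a circular flow whose angular velocity has been changed by $\Lambda^{-1}\dd_4Z(t,y)$. Add to it the wave $\mu k^{-2}\varphi(t,y,z)$, where $k=\Lambda\mu^{-2}$, $z=ka$, and $a$ is the angular label of the circular flow. If the wave has vorticity $\mu w$, then \eqref{eq:polar} leads to equations \eqref{eq:m1}--\eqref{eq:m2} below, with the notation
\begin{equation}\label{eq:not}
\begin{gathered}
S=S_*+\dd\dd_4Z,\qquad \gamma=\int_0^tS\,ds,\qquad \cD=\mu^2\dd_2-\gamma\,\partial_z,\\
\{\varphi,w\}=(\dd_2\varphi)\,w_z-\varphi_z\,\dd w .
\end{gathered}
\end{equation}
In the next statement $\theta$ is only a parameter. The proof is in Appendix \ref{app}.

\begin{proposition}\label{prop:model}
Let $S_*,F=\cO(1)$ be functions of $(\theta,y)$ with $|S_*|\gtrsim1$. There are smooth functions $Z(t,\theta,y)$ and $\varphi,w(t,\theta,y,z)$, $t\in\R$, the last two of zero mean in $z$, such that
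\begin{gather}
\varphi_{zz}+\cD^2\varphi=w+\cO(T^{-2}),\label{eq:m1}\\
\dd_2\dd_4Z_t+\mu w_t-\mu^3\varphi_z\,\dd_2S+\mu^4\{\varphi,w\}=\cO(T^{-2}),\label{eq:m2}\\
w=\cO(1),\qquad w_t,\,\varphi=\cO(\jt^{-2}),\qquad Z_t=\cO(\mu^6\jt^{-3}).\label{eq:m3}
\end{gather}
Moreover $Z(-\infty)=0$, and $Z_+=Z(+\infty)$ satisfies
\begin{equation}\label{eq:m4}
S_*Z_+-\tfrac12(\dd_4Z_+)^2=\mu^9\dd_4F+\cO(T^{-2}).
\end{equation}
If $S_*$ and $F$ do not depend on $\theta$, neither do $Z,\varphi,w$.
\end{proposition}

\subsection{Resolving a jump}\label{sec:resolve}

\begin{proposition}\label{prop:resolve}
Let $\Psi$ have an admissible jump of type $(\Lambda,T,\mu)$ at $t=0$. Put $k=\Lambda\mu^{-2}$ and $\hat\Lambda=k\hat T$, and let $\hat\cO$, $\hat\dd$ refer to the parameters $(\hat\Lambda,\hat T)$. There is a flow $\Psi^{\rm new}=\bar\Psi+\Psi^w$ on $[-\hat T,\hat T]$, continuous and piecewise smooth in time, with the following properties.
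\begin{enumerate}
\item[(i)] $|\cR^{\rm new}-\cR|\lesssim T^{-1}\jt^{-1}$ for almost every $t$, and $|\omega^{\rm new}-\omega|\lesssim\mu$.
\item[(ii)] For $\hat T/2\le|t|\le\hat T$ we have $\bar\Psi=\Psi$ and $\Psi^w=\hat\cO(\mu\hat\Lambda^{-2})$. At these times each of $D_t\omega^w$, $u^w\cdot\nabla\omega$ and $u^w\cdot\nabla\omega^w$ is $\lesssim\hat T^{-2}$ in modulus.
\item[(iii)] Suppose that $\hat T\ge B^2$ and that $\mu^{-1/9}$ is a power of $B$. If $\Psi$ is replaced by $\Psi^{\rm new}$ on $[-\hat T,\hat T]$, then the resulting flow has admissible jumps of type $(\hat\Lambda,\hat T,\mu^{1/9})$ at $t=\pm\hat T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z,\varphi,w$ be given by Proposition \ref{prop:model}, for the functions $S_*,F$ of Definition \ref{def:jump}. The error allowed in (i) is $\kappa\jt^{-2}$, which is at least $T^{-2}$.

\textbf{Step 1:} The wave produces the right jump. Let $Y=Z_+-\mu^9H=\cO(\mu^6)$. By \eqref{eq:adm} and \eqref{eq:m4},
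\[
S_*Y=\tfrac12\,\dd_4(Z_++\mu^9H)\,\dd_4Y+\cO(T^{-1}).
\]
Hence $Y=\cO(\rho)$ implies $Y=\cO(\mu^6\rho+T^{-1})$. After $N$ iterations, $Y=\cO(T^{-1})$. In both cases (C) and (W), the function $E=Z_+-\mu^9J$ therefore satisfies
\begin{equation}\label{eq:E}
E=\cO(\mu^6),\qquad \dd_jE=\cO(T^{-1})\quad(j=0,2,4).
\end{equation}

\textbf{Step 2:} The mean flow. Fix a smooth $\vartheta$ with $\vartheta(s)=1$ for $|s|\le1/2$ and $\vartheta(s)=0$ for $|s|\ge3/4$. Set
\[
\eta=\vartheta(2t/\hat T)\,\Big(Z-\one_{t>0}\big(Z_+-(1-t)_+E\big)\Big).
\]
Then $[\eta]=-\mu^9J$. For $t\ne0,1$, the bounds \eqref{eq:m3}, \eqref{eq:E} and $T\le\hat T^2$ give
\begin{equation}\label{eq:eta}
\begin{gathered}
\eta=\cO(\mu^6\jt^{-2}),\qquad \dd_j\eta=\dd_j(Z-\one_{t>0}\mu^9J)+\cO(T^{-1}),\\
\eta_t=\cO(\jt^{-3}),\qquad \dd_j\eta_t=\dd_jZ_t+\cO(\kappa\jt^{-2}).
\end{gathered}
\end{equation}
In case (C), let $\bar\Psi$ be the circular flow with $\bar U=U+\dd_4\eta$. In case (W), let $\bar\Psi=\Psi+\Lambda^{-2}\eta^\circ$, where $\eta^\circ$ is $\eta$ evaluated at the labels of $\Psi$. In both cases $\bar\Psi$ is continuous in time, satisfies \eqref{eq:sh1}, and equals $\Psi$ for $|t|\ge\hat T/2$. Also $\bar\omega-\omega=\cO(\mu^6)$.

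From now on $(a,b)$ are the labels of $\bar\Psi$, and the functions of Proposition \ref{prop:model} are evaluated at $(t,a,b)$. We claim that
\begin{equation}\label{eq:mean}
\bar U_y=S+\cO(\kappa),\qquad \bar\cR-\cR=\dd_2\dd_4Z_t+\cO(\kappa\jt^{-2}).
\end{equation}
In case (C) this is immediate from \eqref{eq:eta}, since $\bar\cR-\cR=\dd_2\dd_4\eta_t$.

In case (W), the operators $\dd_j$ differ from each other by at most $4/T$. By Lemma \ref{lem:labels}(b), we may use the labels of $\Psi$ in place of $(a,b)$. Along the trajectories of $\Psi$, condition \eqref{eq:sh2} gives
\[
U_y=S_*+\one_{t>0}\,\mu^9\dd\dd_2J+\cO(\kappa).
\]
Adding $\dd\dd_2\eta^\circ$ and using \eqref{eq:eta} yields the first claim. For the second, write
\[
\bar\cR-\cR=(\bar D_t-D_t)\bar\omega+D_t\big(\dd_2^2+T^{-2}(\dd')^2\big)\eta^\circ .
\]
The first term is $\cO(T^{-1}\jt^{-2})$, by \eqref{eq:Dbar} and $\bar\omega=\cO(1)$. By Lemma \ref{lem:labels}(a), the second equals $\dd_2^2\eta_t+\cO(T^{-1}\jt^{-2})$. Together with \eqref{eq:eta}, this proves \eqref{eq:mean}.

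Two consequences will be used. First, \eqref{eq:polar} gives $\dd\bar\omega=\dd_2\bar U_y-\dd\bar V_\theta$. Second, $\bar D_ta_y=-\bar U_ya_\theta-\bar V_ya_y=-S+\cO(\kappa)$, and this is $-S_*+\cO(B^{-1})$. Therefore
\begin{equation}\label{eq:tilt}
\dd\bar\omega=\dd_2S+\cO(\kappa),\qquad a_y=-\gamma+\cO(\kappa\jt),\qquad a_\theta^2+a_y^2\gtrsim\jt^2 .
\end{equation}

\textbf{Step 3:} The wave. Since $k$ is an integer, a function of $(t,a,b,z)$ becomes a function of $(t,\theta,y)$ upon setting $z=ka$. Under this substitution $\bar D_t$ acts as $\partial_t$, while $k^{-1}\partial_\theta$ and $k^{-1}(\partial_y+2)$ act as
\[
\mathcal X=a_\theta\mathcal Z+\mu^2b_\theta\,\dd,\qquad \mathcal Y=a_y\mathcal Z+\mu^2(b_y\,\dd+2\Lambda^{-1}),
\]
where $\mathcal Z=\partial_z+\mu^2T^{-1}\dd'$. By Lemma \ref{lem:labels}(a) and \eqref{eq:tilt}, the coefficients of $\mathcal X-\partial_z$ are $\cO(\kappa)$, and those of $\mathcal Y-\cD$ are $\cO(\kappa\jt)$. Moreover
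\[
\cL:=\mathcal X^2+\mathcal Y^2=(a_\theta^2+a_y^2)\,\partial_z^2+\mu^2\cL_1 .
\]
The coefficients on the right do not depend on $z$. They are $\cO(\jt^2)$, with time derivatives $\cO(\jt)$.

We keep the vorticity profile $w$, and recompute the stream function with the true operator $\cL$. On functions of zero mean in $z$, let $\Pi=(a_\theta^2+a_y^2)^{-1}\partial_z^{-2}$. Define
\[
\tilde\varphi=\sum_{j<N}(-\mu^2\Pi\cL_1)^j\Pi w,\qquad \tilde w=\cL\tilde\varphi=w-(-\mu^2\cL_1\Pi)^Nw .
\]
Since $\mu^{2N}\le T^{-2}$,
\begin{equation}\label{eq:til}
\tilde\varphi=\cO(\jt^{-2}),\qquad \tilde\varphi_t=\cO(\jt^{-3}),\qquad \tilde w-w,\ \tilde w_t-w_t=\cO(T^{-2}).
\end{equation}
By \eqref{eq:m1} and the comparison of operators above, $\cL(\tilde\varphi-\varphi)=\cO(\kappa)$. Thus
\[
\tilde\varphi-\varphi=-\mu^2\Pi\cL_1(\tilde\varphi-\varphi)+\cO(\kappa\jt^{-2}),
\]
and $N$ iterations give
\begin{equation}\label{eq:close}
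\tilde\varphi-\varphi=\cO(\kappa\jt^{-2}).
\end{equation}
We set $\Psi^w=\mu k^{-2}\tilde\varphi(t,a,b,ka)$. Then $U^w=\mu k^{-1}\mathcal Y\tilde\varphi$, $V^w=-\mu k^{-1}\mathcal X\tilde\varphi$ and $\omega^w=\mu\tilde w$.

\textbf{Step 4:} The residual. We have
\[
\cR^{\rm new}=\bar\cR+\bar D_t\omega^w+u^w\cdot\nabla\bar\omega+u^w\cdot\nabla\omega^w ,
\]
and the last three terms are exactly
\begin{align*}
\bar D_t\omega^w&=\mu\tilde w_t,\\
u^w\cdot\nabla\bar\omega&=\mu^3T^{-1}(\mathcal Y\tilde\varphi)\,\dd'\bar\omega-\mu^3(\mathcal X\tilde\varphi)\,\dd\bar\omega,\\
u^w\cdot\nabla\omega^w&=\mu^4(a_\theta b_y-a_yb_\theta)\big(\dd\tilde\varphi\,\mathcal Z\tilde w-\mathcal Z\tilde\varphi\,\dd\tilde w\big)+2\mu^4\Lambda^{-1}\tilde\varphi\,\mathcal X\tilde w .
\end{align*}
Here $\mathcal Y\tilde\varphi=\cO(\jt^{-1})$ and $a_\theta b_y-a_yb_\theta=1+\cO(\kappa)$. By \eqref{eq:tilt}--\eqref{eq:close}, the three terms equal
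\[
\mu w_t,\qquad -\mu^3\varphi_z\,\dd_2S,\qquad \mu^4\{\varphi,w\},
\]
up to errors $\cO(\kappa\jt^{-2})$. Combining this with \eqref{eq:mean} and \eqref{eq:m2} proves (i). Each of the three terms is $\cO(\jt^{-2})$, which gives the last assertion of (ii).

\textbf{Step 5:} The new jumps. The derivatives belonging to $(\hat\Lambda,\hat T)$ are $k^{-1}\partial_\theta$ and $\hat\dd=\hat T^{-1}k^{-1}\partial_y$. Hence a function of $(t,a,b,z)$ which is $\cO(\rho)$ becomes $\hat\cO(\rho)$ after setting $z=ka$. For the same reason, $\Psi$ is $(\hat\Lambda,\hat T)$-sheared on each side of $t=0$.

Let $\hat T/2\le|t|\le\hat T$. Then $\Psi^w=\mu\hat\Lambda^{-2}\hat J$ with $\hat J=\hat T^2\tilde\varphi$. By \eqref{eq:til}, $\hat J=\hat\cO(1)$ and $D_t\hat J=\hat\cO(\hat T^{-1})$. This completes (ii). By Lemma \ref{lem:labels}(b), $\Psi^{\rm new}$ is also $(\hat\Lambda,\hat T)$-sheared at these times.

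Now fix $t=\pm\hat T$ and put $\xi=a_y/\hat T$, so that $\xi=\cO(1)$ and $|\xi|\gtrsim1$. For functions $g(a,b,z)=\cO(1)$,
\begin{equation}\label{eq:fast}
\hat\dd_jg=\xi g_z+\hat\cO(\hat T^{-1})\qquad(j=0,2,4).
\end{equation}
The shear $U_y$ of $\Psi$ is a function of $(a,b)$ alone. With $\av$ denoting the mean in $z$, define
\[
\hat H=\hat J+\frac{\mu\xi^2}{2U_y}\av(\hat J_z^2),\qquad \hat F=\xi^{-1}\partial_z^{-1}\Big(U_y\hat H-\frac\mu2\,\xi^2\hat J_z^2\Big).
\]
The last bracket has zero mean in $z$, so $\hat F$ is well defined. By \eqref{eq:fast}, $\hat\dd(\hat J-\hat H)=\hat\cO(\hat T^{-1})$ and
\[
U_y\hat H-\tfrac12\mu(\hat\dd_4\hat H)^2=\hat\dd_4\hat F+\hat\cO(\hat T^{-1}).
\]
So the jump at $-\hat T$, from $\Psi$ to $\Psi^{\rm new}$, is admissible of kind (W).

At $+\hat T$ the jump goes the other way. The shear before it is $U_y^{\rm new}=U_y+\mu\hat\dd^2\hat H+\hat\cO(\hat T^{-1})$, and hence
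\[
U_y^{\rm new}(-\hat H)-\tfrac12\mu(\hat\dd_4\hat H)^2=-\hat\dd_4\big(\hat F+\mu\hat H\,\hat\dd\hat H\big)+\hat\cO(\hat T^{-1}).
\]
This jump is therefore admissible too, with $-\hat J$ and $-\hat H$ in place of $\hat J$ and $\hat H$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stage}}\label{sec:stage}

Choose $M\ge10/(1-\alpha)$, and then $N$ so large that
\[
\delta:=\frac{2(2P+M+1)}{N+P+1}<1-\alpha .
\]
For $0\le j\le M$ define
\[
T_j=B^{N-j},\qquad \mu_j=B^{-9^{M-j}},\qquad \Lambda_0=1,\qquad \Lambda_{j}=\Lambda_{j-1}\mu_{j-1}^{-2}T_{j}\quad(j\ge1).
\]
Then $\mu_0^9=B^{-P}$, and for large $n$
\begin{equation}\label{eq:par}
B^P/T_M\le Ce^{(\delta-2)n},\qquad \Lambda_M\ge T_M^M\ge e^{Mn}.
\end{equation}

\textbf{Step 1:} A flow with jumps. Consider the circular flow which takes the values $\Omega^n_\tau$, $\tau=n+iB^{-P}$, $i=0,\dots,B^P$, in succession, each for a time $T_0$. Its residual vanishes between the jumps. Its duration in the original units is at most $2e^{-2n}B^{N+P}\le2/B$.

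Each jump is admissible of type $(1,T_0,\mu_0)$. To see this, write it as $\Omega\to\Omega+\mu_0^9G$. By Lemma \ref{lem:path}, $G$ vanishes for $y\ge2\log n$, and $|\partial_y^jG|\le C_j(1+|y|)$. With $\dd_4^{-1}g=\int_{-\infty}^ye^{4(s-y)}g(s)\,ds$, put
\[
H=\dd_4^{-1}G,\qquad F=\dd_4^{-1}\big(\Omega_yH-\tfrac12\mu_0^9G^2\big).
\]
Both are $\cO(1)$ on our strip, and \eqref{eq:adm} holds exactly. Since $m(\Omega_\tau)$ is constant, $H$ vanishes for $y\ge2\log n$. Since $\|\Omega_\tau\|$ is constant,
\[
\int_\R\big(\Omega_yH-\tfrac12\mu_0^9G^2\big)e^{4y}\,dy=-\int_\R\big(\Omega G+\tfrac12\mu_0^9G^2\big)e^{4y}\,dy=0,
\]
so $F$ vanishes there too.

\textbf{Step 2:} The recursion. For $j=0,\dots,M-1$ in turn, apply Proposition \ref{prop:resolve} to every jump of type $(\Lambda_j,T_j,\mu_j)$. These jumps are at least $T_j$ apart, and each is resolved within a distance $T_{j+1}$, so the modifications in one generation do not overlap. In the last generation, replace each wave $\Psi^w$ by $\vartheta(t/T_M)\Psi^w$, where $t$ is measured from the jump being resolved.

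The resulting flow has no jumps. The proposition has been used fewer than $2^MB^P$ times. By its parts (i) and (ii), the residual has the form
\begin{equation}\label{eq:res}
\cR=g+\sum\frac{\vartheta'(t/T_M)}{T_M}\,\omega^w,\qquad \|g\|_{L^1_tL^\infty_x}+\|g\|_{L^2_tL^\infty_x}\lesssim\frac{B^P}{T_M}.
\end{equation}
The sum runs over the waves of the last generation, which have disjoint time supports. The vorticity has changed by $\lesssim B^{-1}$ on a disc of area $\lesssim1$. Its $L^1$ norm is invariant under our rescaling, and so it stays bounded by Lemma \ref{lem:path}(i).

\textbf{Step 3:} The origin. Return to the original units. The flow is circular with profile $\Theta$ for $|x|\ge n^2e^{M-n}$, and we extend it by $u_*$ to the rest of the torus. Normalize the stream function of the circular part to vanish at $|x|=e^{-n^2}$, and multiply the whole stream function by $\zeta(\log|x|+n^2)$. The velocity is now smooth in $x$ on $\T^2$.

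At the initial and final times the flow is circular. It agrees with $v_n$ and $v_{n+1}$, respectively, outside the disc $Q=\{|x|\le e^{1-n^2}\}$. We join it to these fields by linear interpolation, each time over an interval of length $e^{-2n}$. All our parameters are at most $e^{Cn}$. Hence the changes made in this step alter the vorticity and the residual by terms of size at most $e^{Cn}$, supported in $Q$. In each $L^p$, $p<\infty$, these terms are smaller than any power of $e^{-n}$.

\textbf{Step 4:} The force. The velocity has zero mean, so it solves the Euler equations with $f=\nabla^\perp\Delta^{-1}\cR$. Recall that $\nabla^\perp\Delta^{-1}$ maps $L^p$ to $W^{1,p}$ for $1<p<\infty$. We also use the embeddings
\[
W^{1,2/(1-\alpha)}\subset C^\alpha,\qquad W^{1,2/(2-\alpha)}\subset H^\alpha .
\]
The terms from Step 3 are therefore negligible. In the original units the residual is multiplied by $e^{4n}$. So \eqref{eq:par} and \eqref{eq:res} give
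\[
\|g\|_{L^1_tL^\infty_x}\lesssim e^{\delta n},\qquad \|g\|_{L^2_tL^\infty_x}\lesssim e^{(1+\delta)n},
\]
and $g$ is supported in a disc of area $\lesssim e^{-2n}$. It follows that
\[
\|\nabla^\perp\Delta^{-1}g\|_{X^\alpha}\lesssim e^{\delta n}e^{-(1-\alpha)n}+e^{(1+\delta)n}e^{-(2-\alpha)n}=2e^{-(1-\alpha-\delta)n}.
\]

At each time, the rest of the force is the velocity $u^w$ of at most one wave of the last generation, multiplied by a number of size at most $Ce^{2n}$. By Proposition \ref{prop:resolve}(ii), $|u^w|\lesssim e^n/\Lambda_M$ and $|\nabla u^w|\lesssim e^{2n}$. For $\beta=(1+\alpha)/2$, the $C^\beta$ norm of this part is thus
\[
\lesssim e^{4n}\Lambda_M^{\beta-1}\le e^{-n},
\]
uniformly in time. Since $C^\beta\subset C^\alpha\cap H^\alpha$, the norm $\|f\|_{X^\alpha}$ is exponentially small in $n$. So is the duration of the stage.

Finally, the velocity is continuous and piecewise smooth in time, with values in $C^\infty(\T^2)$. Extend it by $v_n$ and $v_{n+1}$, and mollify in time. The corresponding forces converge to $f$ in $X^\alpha$ as the mollification scale tends to zero. A sufficiently small scale gives the required solution. \qed

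\subsection{End of the proof}\label{sec:end}

Choose $\alpha_n\uparrow1$ so slowly that Proposition \ref{prop:stage} holds with $\alpha=\alpha_n$ for every $n\ge n_0$, where $n_0\ge2$. The total duration of these stages is less than one. Place them on consecutive intervals $[t_n,t_{n+1}]$ with $t_n\uparrow1$. On $[0,t_{n_0}]$ take $u=\lambda(t)v_{n_0}$ and $f=\lambda'(t)v_{n_0}$, where $\lambda$ is smooth, vanishes near $0$, and equals one near $t_{n_0}$.

Then $u$ and $f$ are smooth for $t<1$. For fixed $\alpha$ and all large $n$, the norm of $f$ in $X^\alpha$ on $[t_n,t_{n+1}]$ is at most $Cn^{-2}$. This proves (1). Assertions (2) and (4) are contained in Proposition \ref{prop:stage}. Since $f\in L^1_tL^2_x$, the energy identity shows that $\|u(t)\|_{L^2}$ has a limit as $t\to1$. This limit is $\lim\|v_n\|_{L^2}=1$, which proves (3). \qed

\section{The vanishing viscosity limit}\label{sec:visc}

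We use the classical stability estimate. Let $v$ be a smooth solution of \eqref{eq:euler}, and let $u^\nu$ solve \eqref{eq:ns} with the same force. Then
\[
\frac{d}{dt}\|u^\nu-v\|_{L^2}\le\|\nabla v\|_{L^\infty}\|u^\nu-v\|_{L^2}+\nu\|\Delta v\|_{L^2},
\]
and consequently
\begin{equation}\label{eq:stab}
\sup_t\|u^\nu(t)-v(t)\|_{L^2}\le C(v)\,\nu .
\end{equation}

\subsection{Proof of Theorem \ref{thm:visc}}

By Theorem \ref{thm:conc}, $u(t)\rightharpoonup u_*$ in $L^2$ as $t\to1$. The extension of $u$ is therefore a weak solution on $[0,2]$. Assertion (2) follows from the energy identity for $t<1$.

Near $t=t_n$ we have $u=v_n$ and $f=0$. Hence $u_n(t)=u(\min\{t,t_n\})$ is a smooth solution of \eqref{eq:euler} on $[0,2]$, with the smooth force $\one_{[0,t_n]}f$. The fields $u_n$ are bounded in $L^\infty_tL^2_x$ and agree with $u$ outside shrinking discs, so they converge weakly-$*$ to $u$. Choose $n(\nu)\to\infty$ so slowly that $C(u_{n(\nu)})\,\nu\to0$, and put $t_\nu=t_{n(\nu)}$. Then \eqref{eq:stab} proves (1).

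For (3), the enstrophy identity, interpolation and Young's inequality give
\begin{align*}
\frac12\frac d{dt}\|\omega^\nu\|_{L^2}^2+\nu\|\nabla\omega^\nu\|_{L^2}^2
&\le C\|f^\nu\|_{H^\alpha}\|\omega^\nu\|_{L^2}^\alpha\|\nabla\omega^\nu\|_{L^2}^{1-\alpha}\\
&\le\nu\|\nabla\omega^\nu\|_{L^2}^2+\|\omega^\nu\|_{L^2}^2+C\nu^{\alpha-1}\|f\|_{H^\alpha}^2 .
\end{align*}
By Gronwall's inequality, $\|\omega^\nu(t)\|_{L^2}^2\le C_\alpha\nu^{\alpha-1}$. \qed

\subsection{Uniform convergence in time}

If the force is not switched off early, compactness still fails at the singular time.

\begin{proposition}\label{prop:fixed}
Let $u^\nu$ solve \eqref{eq:ns} with the fixed force $f^\nu=f$ of Theorem \ref{thm:conc}. There is no sequence $\nu\to0$ along which $u^\nu$ converges in $C([0,1];L^2(\T^2))$.
\end{proposition}

\begin{proof}
By \eqref{eq:stab}, a limit would equal $u$ on $[0,1)$. But $u(t)$ has no strong limit as $t\to1$.
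\end{proof}

Theorem 2.8 of \cite{JLLN}, in the arXiv version, lists three equivalent properties: energy balance, strong convergence in $L^2_tL^2_x$, and strong convergence in $C_tL^2_x$. The next example shows that the third is strictly stronger than the first two.

\begin{example}
Let $R$ be the reflection in a coordinate axis. For $1<t\le2$, extend the solution of Theorem \ref{thm:conc} differently, by
\[
u(x,t)=-Ru(Rx,2-t),\qquad f(x,t)=Rf(Rx,2-t).
\]
This transformation preserves the Euler equations and fixes every circular flow. We obtain a weak solution, with $u(1)=u_*$, in which the vortex collapses and then expands again. It satisfies \eqref{eq:bal} for all $t\ne1$.

Replacing $(u,f)$ by $(v_n,0)$ on $[t_n,2-t_n]$ gives smooth solutions. They converge to $u$ in $L^2_tL^2_x$, and their forces converge to $f$ in every $X^\alpha$. By \eqref{eq:stab}, $u$ is thus a vanishing viscosity limit with strong convergence in $L^2_tL^2_x$. The convergence cannot be uniform in time, since $u$ has no strongly continuous representative.

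The argument for uniform convergence in \cite{JLLN} uses \eqref{eq:bal} at \emph{every} time for the weakly continuous representative. The example shows that this does not follow from balance at almost every time. The equivalence of the first two properties is unaffected.
\end{example}

\section{Conclusion}

On the H\"older scale and on the $L^2$-based Sobolev scale, the regularity of the force which guarantees energy balance for two-dimensional physically realizable solutions is exactly one derivative. Below it, a smooth flow can send almost all of its energy to a point in finite time. The vanishing viscosity limit can then lose this energy without any anomalous dissipation.

Several questions are not settled here. We do not know whether, with the fixed force of Proposition \ref{prop:fixed}, the energy remains concentrated after $t=1$. Our H\"older bound on the force is integrated in time, and a uniform bound would require a more accurate version of Proposition \ref{prop:resolve}. Finally, the force supplies all of the enstrophy in our construction. We have not shown that the same collapse can occur without a force, from an initial velocity in $C^\alpha$.

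\appendix
\section{Construction of the wave}\label{app}

We prove Proposition \ref{prop:model}. Until the last step, $\mu$ is an indeterminate and all identities are between formal power series in $\mu$. The functions $S_*,F$ and the parameters $\Lambda,T$ are held fixed. We use the notation \eqref{eq:not}, and $\av$ is the mean in $z$.

\subsection{Formal solution}

Let $\chi(y)=1-\zeta(y-2\log n-d)$, so that $\chi=1$ on the support of $F$. For a function $q(\theta,y)$ to be chosen later, put
\[
\phi=\chi\cos z+q\sin2z .
\]
We solve
\begin{equation}\label{eq:formal}
\begin{gathered}
w=\varphi_{zz}+\cD^2\varphi,\qquad Z_t=\mu^6\sigma,\qquad \sigma:=\av(\varphi_z\cD\varphi),\\
w_t=\mu^2\varphi_z\,\dd_2S-\mu^3\big(\{\varphi,w\}-\av\{\varphi,w\}\big),
\end{gathered}
\end{equation}
with $w(0)=\phi_{zz}$, $Z(-\infty)=0$ and $\av\varphi=0$.

Say that an expression has \emph{order $r$} if it is a trigonometric polynomial in $z$ and a polynomial in $q,\dd q,\dd^2q,\dots$, whose coefficients $c(t,\theta,y)$ satisfy $\partial_t^lc=\cO(\jt^{r-l})$ for all $l$. We claim that the coefficients of $\mu^j$ are uniquely determined, that $w_j$ and $Z_j$ have order $0$, and that $\varphi_j$ has order $-2$.

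Suppose this holds for indices below $j$. Then \eqref{eq:formal} determines $\partial_tZ_j$, of order $-3$, and $\partial_tw_j$, of order $-2$. Integration gives $Z_j$, $w_j$ and $S_j$ of order $0$, and $\gamma_j$ of order $1$. The first equation now reads
\[
(1+t^2S_*^2)\,\partial_z^2\varphi_j=w_j+(\text{known terms of order $0$ and zero mean}).
\]
Since $|S_*|\gtrsim1$, it determines $\varphi_j$ of order $-2$. This proves the claim. In particular,
\begin{equation}\label{eq:lead}
w\equiv\phi_{zz},\qquad \varphi\equiv\frac{\phi}{1+t^2S_*^2},\qquad \cD\equiv-tS_*\partial_z\pmod{\mu^2}.
\end{equation}

\subsection{Momentum and energy}

Integration by parts in $z$ gives
\begin{equation}\label{eq:parts}
\av(g_1\cD g_2)+\av(g_2\cD g_1)=\mu^2\dd_4\av(g_1g_2).
\end{equation}
Since $\cD$ commutes with $\partial_z$, it follows that $\av(\varphi_zw)=\mu^2\dd_4\sigma$. Hence
\[
\av\{\varphi,w\}=-\dd_2\av(\varphi_zw)=-\mu^2\dd_2\dd_4\sigma .
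\]
With \eqref{eq:formal}, this shows that the left-hand side of \eqref{eq:m2} vanishes as a formal series.

Next let $e=\frac12\av(\varphi_z^2+(\cD\varphi)^2)$, which has order $-2$. We compute $\av(\varphi w_t)$ in two ways. Differentiating the first equation of \eqref{eq:formal}, and using $[\partial_t,\cD]=-S\partial_z$ and \eqref{eq:parts}, we find
\[
\av(\varphi w_t)=-e_t+S\sigma+\mu^2\dd_4\av\big(\varphi\,\partial_t(\cD\varphi)\big).
\]
The equation for $w_t$ gives instead
\[
\av(\varphi w_t)=-\mu^3\av(\varphi\{\varphi,w\})=\mu^3\dd_4\av(\varphi\varphi_zw).
\]
Therefore $S\sigma=e_t+\dd_4\Gamma$, where
\[
\Gamma=\mu^3\av(\varphi\varphi_zw)-\mu^2\av\big(\varphi\,\partial_t(\cD\varphi)\big)
\]
has order $-4$. On the other hand, by the definition of $S$,
\[
\mu^6S\sigma=SZ_t=\partial_t\big(S_*Z-\tfrac12(\dd_4Z)^2\big)+\dd_4(Z_t\,\dd_4Z).
\]
Integrating over $t\in\R$, we obtain
\begin{equation}\label{eq:flux}
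S_*Z_+-\tfrac12(\dd_4Z_+)^2=\dd_4\cF,\qquad \cF=\int_\R\big(\mu^6\Gamma-Z_t\,\dd_4Z\big)\,dt .
\end{equation}

\subsection{Prescribing the flux}

By \eqref{eq:lead}, modulo $\mu^2$ the mean $\av(\varphi\,\partial_t(\cD\varphi))$ is a multiple of $\av(\phi\phi_z)=0$. The term $Z_t\,\dd_4Z$ is divisible by $\mu^{12}$. Furthermore,
\[
\av(\phi\phi_z\phi_{zz})=-\tfrac12\av(\phi_z^3)=\tfrac34\chi^2q,\qquad \int_\R\frac{dt}{(1+t^2S_*^2)^2}=\frac{\pi}{2|S_*|}.
\]
Consequently
\begin{equation}\label{eq:Fq}
\cF=\mu^9\Big(\frac{3\pi}{8|S_*|}\,\chi^2q+\sum_{j\ge1}\mu^j\cF_j(q)\Big),
\end{equation}
where each $\cF_j$ is a polynomial in $q,\dd q,\dots$ with coefficients $\cO(1)$.

These polynomials have no constant term. Indeed, the system \eqref{eq:formal} is invariant under $(t,z)\mapsto(-t,-z)$, with $\gamma$ changing sign. By the induction above, a formal solution is also determined by $w(0)$ and $Z(0)$. If $q=0$, these data are even in $z$, so $w$, $\varphi$ and $Z$ are invariant. The integrand in \eqref{eq:flux} is then odd in $t$, and $\cF=0$.

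Now substitute $q=\sum_j\mu^jq_j$ in \eqref{eq:Fq}. The equation $\cF=\mu^9F$ takes the form
\[
\frac{3\pi}{8|S_*|}\,\chi^2q_0=F,\qquad \frac{3\pi}{8|S_*|}\,\chi^2q_j=\mathcal P_j(q_0,\dots,q_{j-1})\quad(j\ge1),
\]
where $\mathcal P_j$ is a differential polynomial without constant term. By induction, every right-hand side is supported in the support of $F$, where $\chi=1$. So these equations have solutions $q_j=\cO(1)$ with the same support.

With this choice, \eqref{eq:m1}, \eqref{eq:m2} and \eqref{eq:m4} hold without error as formal series. Truncate $Z$, $\varphi$ and $w$ after the power $\mu^{2N}$, and give $\mu$ its numerical value. The errors are polynomials in $\mu$, divisible by $\mu^{2N}\le T^{-2}$, whose coefficients have order at most $0$. They are therefore $\cO(T^{-2})$. The bounds \eqref{eq:m3} follow from the orders found above, since $Z$ is divisible by $\mu^6$. All three functions vanish outside the support of $\chi$, and they depend on $\theta$ only through $S_*$ and $F$. \qed

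\begin{thebibliography}{99}

\bibitem{BLN} T. Barker, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Absence of local anomalous dissipation and local energy balance in 2D incompressible flows away from the boundary}, arXiv:2606.04218.

\bibitem{BCK} E. Bru\`e, M. Colombo and A. Kumar, \emph{Flexibility of two-dimensional Euler flows with integrable vorticity}, preprint, 2024.

\bibitem{BD} E. Bru\`e and C. De Lellis, \emph{Anomalous dissipation for the forced 3D Navier--Stokes equations}, Comm. Math. Phys. \textbf{400} (2023).

\bibitem{Ch} A. Cheskidov, \emph{Dissipation anomaly and anomalous dissipation in incompressible fluid flows}, preprint, 2023.

\bibitem{CLNS} A. Cheskidov, M. C. Lopes Filho, H. J. Nussenzveig Lopes and R. Shvydkoy, \emph{Energy conservation in two-dimensional incompressible ideal fluids}, Comm. Math. Phys. \textbf{348} (2016).

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994).

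\bibitem{CM} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force}, arXiv:2309.08495.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. \textbf{193} (2013).

\bibitem{DP1} L. De Rosa and J. Park, \emph{No anomalous dissipation in two-dimensional incompressible fluids}, preprint, 2024.

\bibitem{DP2} L. De Rosa and J. Park, \emph{Dissipation concentration in two-dimensional fluids}, arXiv:2508.01440.

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Concentrations in regularizations for 2-D incompressible flow}, Comm. Pure Appl. Math. \textbf{40} (1987).

\bibitem{ELN} T. M. Elgindi, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Absence of anomalous dissipation for vortex sheets}, preprint, 2025.

\bibitem{GR} V. Giri and R.-O. Radu, \emph{The Onsager conjecture in 2D: a Newton--Nash iteration}, Invent. Math. \textbf{238} (2024).

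\bibitem{Isett} P. Isett, \emph{A proof of Onsager's conjecture}, Ann. of Math. \textbf{188} (2018).

\bibitem{JLLN} F. Jin, S. Lanthaler, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Sharp conditions for energy balance in two-dimensional incompressible ideal flow with external force}, arXiv:2404.12572.

\bibitem{LMPP} S. Lanthaler, S. Mishra and C. Par\'es-Pulido, \emph{On the conservation of energy in two-dimensional incompressible flows}, Nonlinearity \textbf{34} (2021).

\bibitem{LR} Z. Lei and X. Ren, \emph{Finite-time blowup for Navier--Stokes with smooth forcing, Part II: Residual correction via oscillatory pulses}, arXiv:2611.06869.

\bibitem{LS} T. M. Leslie and R. Shvydkoy, \emph{The energy measure for the Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{230} (2018).

\bibitem{LN} M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Energy balance for forced two-dimensional incompressible ideal fluid flow}, arXiv:2107.13432.

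\bibitem{Orr} W. M'F. Orr, \emph{The stability or instability of the steady motions of a perfect liquid and of a viscous liquid}, Proc. Roy. Irish Acad. A \textbf{27} (1907).

\bibitem{Sh} A. Shnirelman, \emph{On the $L^2$-instability and $L^2$-controllability of steady flows of an ideal incompressible fluid}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1999), Exp. 13, 1--8.

\end{thebibliography}

\end{document}
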